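\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Multiple points, pencils, and a $2\times 2$ determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dimca says that, for an arrangement of $d$ lines with a point of multiplicity $m$, the least degree $r$ of a Jacobian syzygy satisfies $r=d-m$ or $m-1\leq r<d-m$, and that $r=m-1<d-m$ forces freeness. We prove this by dividing a $2\times 2$ determinant by the equations of the lines through the point. The proof uses only the product rule, Euler's formula and unique factorization, and needs no freeness criterion. The same argument proves Dimca's two theorems on pencils of curves under weaker hypotheses.
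\end{abstract}

\maketitle

\section{Introduction}

Let $f\in S=\C[x,y,z]$ be a square-free form of degree $d$. We regard a Jacobian syzygy $af_x+bf_y+cf_z=0$ as a derivation $\theta=a\partial_x+b\partial_y+c\partial_z$ such that $\theta(f)=0$. These derivations form an $S$-module $AR(f)$, graded by the degree of $a,b,c$, and $mdr(f)$ denotes the least degree in which this module is nonzero. The curve $f=0$ in $\PP^2$ is \emph{free with exponents} $(d_1,d_2)$ if $AR(f)$ has a basis of two homogeneous elements, of degrees $d_1$ and $d_2$.

The purpose of this note is to give a direct proof of the following result of A.~Dimca \cite[Theorem 1.2]{D1}. It is a standard tool in the study of Terao's conjecture; see \cite{AS} for a recent use.

\begin{thm}
\label{thm1}
Let $\A:f=0$ be an arrangement of $d$ lines with an intersection point $p$ of multiplicity $m$, and set $r=mdr(f)$. Then $r\leq d-m$. If $r<d-m$, then one of the following holds.
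\begin{enumerate}
\item $r=m-1$, $2m<d+1$, and $\A$ is free with exponents $(m-1,d-m)$;
\item $m\leq r\leq d-m-1$, and $2m<d$.
\end{enumerate}
\end{thm}

Points of high multiplicity had been studied earlier by D.~Faenzi and J.~Vall\`es \cite{FV}, using vector bundles. The proof in \cite{D1} constructs a syzygy $\rho$ of degree $d-m$ and checks that its coefficients are coprime. Both the lower bound on $r$ and the freeness are then obtained from a lemma of A.~Simis and \c S.~Toh\u aneanu \cite[Lemma 1.1]{ST}, a freeness criterion for curves with two syzygies of small total degree, akin to K.~Saito's criterion \cite{Sa}. The statement reappears, for a point of maximal multiplicity, as part of \cite[Theorem 1.10]{D2}, where the main tool is the Bourbaki ideal.

Our proof dispenses with the coprimality check and with all these tools. We attach to a syzygy the polynomial $yc-zb$, in coordinates where $p=(1:0:0)$. The lines through $p$ divide this polynomial. The other lines force it to be nonzero, unless the syzygy is a multiple of $\rho$. Each fact takes a few lines, and together they give both the bound and a basis of $AR(f)$ in case (1). Remark \ref{rkcredit} says which ingredients were known.

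The lines through $p$ may be replaced by the members of any pencil $\PPP$ spanned by two coprime forms $q_1,q_2$ of degree $k\geq 1$. Let $w$ be the greatest common divisor of the three components of $\nabla q_1\times\nabla q_2$. By Lemma \ref{lem1} below, $w$ is a nonzero constant when all the members of $\PPP$ are reduced.

\begin{thm}
\label{thm2}
Let $\CC:f=q_1\cdots q_mh=0$ be a reduced curve of degree $d$, where $m\geq 2$ and the $q_i$ are members of $\PPP$. Suppose that no irreducible factor of $h$ divides a member of $\PPP$; the case $h=1$ is allowed. Set
$$r=mdr(f),\qquad n=(m-2)k+1+\deg w,\qquad e=d-1-n.$$
Then $r\leq e$. If $r<e$, then one of the following holds.
\begin{enumerate}
\item $r=n$, and $\CC$ is free with exponents $(n,e)$;
\item $n+1\leq r\leq e-1$.
\end{enumerate}
\end{thm}

This contains the other two main results of \cite{D1}. Part (i) of the next corollary is \cite[Theorem 1.8]{D1}. Part (ii) is \cite[Theorem 1.10]{D1} without the assumption that $h$ is irreducible; see also Remark \ref{rkred}.

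\begin{cor}
\label{cor1}
Suppose that all the members of $\PPP$ are reduced. Let $\CC:f=q_1\cdots q_mh=0$ be a reduced curve with $m\geq 2$ and all $q_i$ in $\PPP$, and set $r=mdr(f)$.

\noindent (i) Let $h=1$, $m\geq 3$ and $k\geq 2$. If $r\neq 2k-2$, then $m=3$, and either $k\geq 4$, $r=k+1$ and $\CC$ is free with exponents $(k+1,2k-2)$, or $k\geq 5$ and $k+2\leq r\leq 2k-3$.

\noindent (ii) If $q_1,q_2,h$ have no common zero in $\PP^2$, then the conclusion of Theorem \ref{thm2} holds with $n=(m-2)k+1$ and $e=2k-2+\deg h$.
\end{cor}

Theorem \ref{thm1} is proved in the second section. The third section deals with pencils and is not needed for that proof.

\section{Syzygies at a multiple point}

Let $E=x\partial_x+y\partial_y+z\partial_z$, so that $E(f)=d\cdot f$. For any factor $q$ of $f$ and any $\theta\in AR(f)$,
\begin{equation}
\label{eqlog}
q \text{ divides } \theta(q).
\end{equation}
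Indeed, $0=\theta(f)\equiv\theta(q)\,(f/q) \pmod q$, and $f/q$ is prime to $q$.

\subsection{Proof of Theorem \ref{thm1}}
\label{ss1}

Take $p=(1:0:0)$ and write $f=gh$, where $g\in\C[y,z]$ defines the $m$ lines through $p$. As in \cite{D1}, the equality $f_x=gh_x$ shows that
$$\rho=h\,\partial_x-\frac{h_x}{d}\,E$$
is a nonzero syzygy of degree $d-m$. Hence $r\leq d-m$. For $\theta=a\partial_x+b\partial_y+c\partial_z\in AR(f)$, set
$$\varphi(\theta)=\frac{yc-zb}{g}.$$

\emph{This is a polynomial.} If $\ell=\beta y+\gamma z$ is a factor of $g$, then
$$\beta(yc-zb)=c\,\ell-z\,\theta(\ell),\qquad \gamma(yc-zb)=y\,\theta(\ell)-b\,\ell,$$
so $\ell$ divides $yc-zb$ by \eqref{eqlog}. Thus $\varphi:AR(f)\to S$ is an $S$-linear map which lowers degrees by $m-1$.

\emph{Its kernel is $S\rho$.} Clearly $\varphi(\rho)=0$. Conversely, if $yc=zb$, then $(b,c)=(uy,uz)$ for some $u\in S$, so $\theta=uE+v\partial_x$ with $v=a-ux$. For a linear factor $\ell$ of $h$ we have $\theta(\ell)=u\ell+v\ell_x$, and $\ell_x$ is a nonzero constant because the line $\ell=0$ misses $p$. By \eqref{eqlog}, every such $\ell$ divides $v$, so $v=th$ with $t\in S$. Now $\theta-t\rho$ is a multiple of $E$ which kills $f$, and is therefore zero.

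Suppose that $r<d-m$, and let $\theta\neq 0$ be a syzygy of degree $r$. Then $\theta\notin S\rho$, so $\varphi(\theta)$ is a nonzero form of degree $r-m+1$. This gives $r\geq m-1$. If $r\geq m$, we are in case (2). If $r=m-1$, then $2m<d+1$, and we may rescale $\theta$ so that $\varphi(\theta)=1$. Every syzygy $\eta$ then satisfies $\eta-\varphi(\eta)\theta\in\ker\varphi$, and hence
$$AR(f)=S\theta\oplus\ker\varphi=S\theta\oplus S\rho.$$
This is case (1). \qed

\begin{rk}
\label{rkcredit}
(i) The syzygy $\rho$ is Dimca's; the formula used above is that of \cite[Theorem 1.3]{D2}.

(ii) One has $\varphi(\theta)=\det(E,\theta,\rho)/f$. Quotients of this kind go back to \cite{Sa} and \cite{dPW}. When $\theta$ has minimal degree, $\varphi(\theta)$ is the polynomial $g_p$ of \cite{D2}. Fixing a syzygy of minimal degree in the determinant and varying the other one gives the Bourbaki exact sequence of \cite[Theorem 5.1]{DS}, and the splitting of that sequence is used to prove freeness in \cite{JNS}. The change made here is to fix $\rho$ instead, whether or not its degree is minimal. The factor $h$ then cancels, and both the divisibility and the kernel can be checked one line of $\A$ at a time.

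(iii) Minors such as $yc-zb$ are used in \cite[Remark 1.3]{BT} to produce a curve through all the multiple points of $\A$. In the theory of foliations, $q_1\theta(q_2)-q_2\theta(q_1)$ is the extactic polynomial of $\theta$ with respect to a pencil, and its divisibility by the invariant members is classical; see \cite{P}.
\end{rk}

\begin{ex}
Let $f=xyz(x^k-y^k)(y^k-z^k)(x^k-z^k)$ and $p=(1:0:0)$, so that $g=yz(y^k-z^k)$. The derivation $x^{k+1}\partial_x+y^{k+1}\partial_y+z^{k+1}\partial_z$ sends $f$ to a multiple of $f$. Subtracting a multiple of $E$ turns it into a syzygy $\theta$, and does not change $yc-zb=-g$. Thus $\varphi(\theta)=-1$, and $\theta,\rho$ is a basis of $AR(f)$. We recover the well known exponents $(k+1,2k+1)$.
\end{ex}

\section{The case of a pencil of curves}

We identify a derivation with its vector of coefficients. Set
$$W=q_1\nabla q_2-q_2\nabla q_1=q_1^2\,\nabla(q_2/q_1)\neq 0.$$
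A change of basis of $\PPP$ multiplies $W$ by a nonzero constant. By Euler's formula,
\begin{equation}
\label{eqW}
(\nabla q_1\times\nabla q_2)\times E=kW.
\end{equation}
In particular $\nabla q_1\times\nabla q_2\neq 0$. This is the canonical derivation of the pencil, used to study freeness by J.~Vall\`es \cite{V}, and then in \cite{D1} and \cite{DG}. The derivation
$$\delta=\frac{1}{w}\,\nabla q_1\times\nabla q_2$$
has coprime coefficients of degree $2k-2-\deg w$, and kills every member of $\PPP$. It takes over the role of $\partial_x$.

\begin{lem}
\label{lem1}
Let $\pi\in S$ be an irreducible form.
\begin{enumerate}
\item If $\pi$ divides $w$, then $\pi^2$ divides a member of $\PPP$.
\item If $\pi$ divides $\delta(\pi)$, then $\pi$ divides a member of $\PPP$.
\end{enumerate}
\end{lem}

\begin{proof}
Exchanging $q_1$ and $q_2$ if necessary, assume that $\pi\nmid q_1$. Let $X$ be the set of points of the irreducible surface $\pi=0$ in $\C^3$ at which $q_1$, $\nabla\pi$ and $\delta$ are all nonzero. It is smooth, connected and dense in that surface.

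In both cases, the differential of $q_2/q_1$ vanishes on the tangent planes of $X$. In case (1), this is because $w$ divides $W$ by \eqref{eqW}. In case (2), the fields $E$ and $\delta$ are tangent to $X$ and kill $q_2/q_1$, and they are independent at each point of $X$ since $E(q_1)=kq_1\neq 0=\delta(q_1)$. Hence $q_2/q_1$ equals a constant $\lambda$ on $X$, and $\pi$ divides $q=q_2-\lambda q_1$.

In case (1), $\pi$ also divides $W=q_1\nabla q-q\nabla q_1$, and hence $\nabla q$. Since $\nabla q\equiv (q/\pi)\nabla\pi \pmod\pi$, it follows that $\pi$ divides $q/\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $g=q_1\cdots q_m$. Since $\delta(g)=0$, the derivation
$$\rho=h\,\delta-\frac{\delta(h)}{d}\,E$$
is a syzygy. It is nonzero because $\delta$ and $E$ are independent, and its degree is $\deg h+2k-2-\deg w=e$. Hence $r\leq e$. For $\theta\in AR(f)$, set
$$\varphi(\theta)=\frac{q_1\theta(q_2)-q_2\theta(q_1)}{gw}=\frac{\theta\cdot W}{gw}.$$

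\emph{This is a polynomial.} Computing $W$ in a basis of $\PPP$ that contains $q_i$, we see from \eqref{eqlog} that $q_i$ divides $\theta\cdot W$. So does $w$, by \eqref{eqW}. Distinct members of $\PPP$ are coprime and the $q_i$ are reduced, so Lemma \ref{lem1} (1) shows that $q_1,\ldots,q_m,w$ are pairwise coprime. Thus $\varphi:AR(f)\to S$ is an $S$-linear map which lowers degrees by $mk+\deg w-(2k-1)=n$.

\emph{Its kernel is $S\rho$.} We have $\varphi(\rho)=0$, because $\delta\cdot W=E\cdot W=0$. Conversely, let $\varphi(\theta)=0$. Since $q_1$ and $q_2$ are coprime, there is $u\in S$ with $\theta(q_i)=kuq_i$ for $i=1,2$. Then $\theta-uE$ kills $q_1$ and $q_2$, so it equals $v\delta$ for a rational function $v$. The coefficients of $\delta$ are coprime, so $v\in S$. By \eqref{eqlog}, each irreducible factor $\pi$ of $h$ divides $v\,\delta(\pi)$. By Lemma \ref{lem1} (2) and the hypothesis on $h$, it divides $v$. Therefore $v=th$ with $t\in S$, and $\theta-t\rho$ is a multiple of $E$ which kills $f$, hence is zero.

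If $r<e$, a nonzero syzygy $\theta$ of degree $r$ is not in $S\rho$. So $\varphi(\theta)\neq 0$ and $r\geq n$. If moreover $r=n$, then $\varphi(\theta)$ is a nonzero constant, and $AR(f)=S\theta\oplus S\rho$ as in \ref{ss1}. \qed

\subsection{Proof of Corollary \ref{cor1}}

Lemma \ref{lem1} (1) gives $\deg w=0$, so that $n=(m-2)k+1$ and $e=2k-2+\deg h$.

(i) If $r\neq 2k-2$, Theorem \ref{thm2} gives $(m-2)k+1\leq r\leq 2k-3$. This forces $m=3$, $n=k+1$ and $k\geq 4$. The two alternatives are cases (1) and (2) of that theorem, and $k+2\leq 2k-3$ means $k\geq 5$.

(ii) A component of $h=0$ lying in one member of $\PPP$ would meet any other member, necessarily at a common zero of $q_1,q_2,h$. So there is no such component, and Theorem \ref{thm2} applies. \qed

\begin{rk}
\label{rkred}
The hypothesis that all the members of $\PPP$ are reduced is imposed at the beginning of \cite[Section 4]{D1}, although it is not repeated in the statement of \cite[Theorem 1.10]{D1}. It cannot be dropped from Corollary \ref{cor1} (ii). Take
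$$f=(y^2-z^2)(y^2+z^2)(y^2+2z^2)\,x,$$
with $k=2$, $m=3$ and $h=x$. The corollary would give $n=e=3$, and hence $r=3$. However, $6x\partial_x-y\partial_y-z\partial_z$ is a syzygy. Here $w=yz$, and Theorem \ref{thm2} gives the correct value $r=e=1$.
\end{rk}

\end{document}
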